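\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
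\newcommand{\fq}{\mathfrak q}
\newcommand{\Xbar}{\overline X}
\newcommand{\Ybar}{\overline Y}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\GL}{\operatorname{GL}}

\title{Quartic Surfaces without Automorphisms over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that over every field there is a smooth quartic surface with trivial
geometric automorphism group. This is the case left open in Poonen's theorem on
hypersurfaces without automorphisms; van Luijk had settled it in small
characteristics. For \(p\ge17\), we also show that K3 surfaces of degree \(2d\)
without automorphisms exist over \(\FF_p\) for a set of \(d\) of density one, while
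infinitely many \(d\) are excluded. The construction combines an explicit family of
Weil polynomials with Taelman's description of ordinary K3 surfaces.
\end{abstract}

\setcounter{tocdepth}{2}
\setcounter{secnumdepth}{2}

\tableofcontents

\section{Introduction}

We study K3 surfaces without automorphisms over prime fields. For a variety \(X\) over
a field \(k\), write \(\Xbar\) for its base change to an algebraic closure. By
Matsumura and Monsky, a generic hypersurface of dimension at least \(2\) and degree at
least \(3\) has no nontrivial linear automorphism \cite[Theorem~5]{MM}. A generic
statement gives no example over a prescribed finite field. Poonen constructed, over
every field, a smooth hypersurface of dimension \(n\ge1\) and degree \(m\ge3\) with no
nontrivial linear automorphism, provided \((n,m)\ne(1,3)\) \cite[Theorem~1.6]{Po3}. For
\((n,m)\neq(2,4)\) it follows that \(\Aut(\Xbar)=\{1\}\). Quartic surfaces can have
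nonlinear automorphisms, and this case was left open.

Van Luijk then found quartics with \(\Aut(\Xbar)=\{1\}\) in characteristic \(0\) and in
small positive characteristics \cite{vL}: up to \(5\) in the arXiv version of his paper,
and up to \(19\) in the journal version. His method bounds the Picard number of a
candidate surface by computing its characteristic polynomial of Frobenius. It needs a
new search and a new computation for each prime.

In the opposite direction, one can prescribe Frobenius and look for the surface. Taelman
\cite{Ta16} and Ito \cite{Ito} did this up to an unspecified extension of the finite
ground field, which is not enough for the present problem. Later, extending work of
Nygaard and Yu, Taelman described ordinary K3 surfaces over a given finite field in terms
of lattices \cite{Ta20}. Brandhorst and Takada recently turned this description into an
enumeration algorithm over a fixed field \cite{BT}. Here we construct suitable lattice
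data for all primes \(p\ge5\) at once.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every field \(k\), there is a smooth quartic surface \(X\subset\PP^3_k\) with
\(\Aut(\Xbar)=\{1\}\).
\end{theorem}

Our construction covers every characteristic \(p\ge5\) and uses no computer calculation.
It determines the zeta function of \(X\), but it does not produce an equation. In
characteristics \(0\), \(2\) and \(3\) we quote van Luijk's examples.

\begin{corollary}\label{cor:hyp}
Let \(k\) be a field, \(n\ge1\) and \(m\ge3\). There is a smooth hypersurface
\(X\subset\PP^{n+1}_k\) of degree \(m\) with \(\Aut(\Xbar)=\{1\}\) if and only if
\((n,m)\ne(1,3)\).
\end{corollary}

Curves without automorphisms exist over every field in every genus at least \(3\)
\cite{Po1}. For K3 surfaces the analogous statement holds in almost all degrees, but not
in all. Let \(\cD_p\) be the set of integers \(d\ge2\) for which there is a K3 surface
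\(X\) over \(\FF_p\) with \(\Aut(\Xbar)=\{1\}\) and with a primitive very ample line
bundle of self-intersection \(2d\).

\begin{theorem}\label{thm:degrees}
Let \(p\) be an odd prime.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \(p\ge5\), then \(\cD_p\) contains every \(d\ge2\) with
\(d\not\equiv1\pmod3\).
\item If \(p\ge17\), then \(\cD_p\) has natural density \(1\).
\item There is an absolute constant \(C\) such that \(d\in\cD_p\) whenever \(d\ge2\) and
\(p\ge C(\log d)^2\).
\item The complement of \(\cD_p\) contains a positive proportion of the prime numbers.
\end{enumerate}
\end{theorem}

\subsection{Method of proof}

Let \(\ell\) be an odd prime and let \(\kappa\in\FF_\ell\). Our surfaces have Picard
lattice
\begin{equation}\label{eq:N}
N_{\ell,\kappa}:=\{(b,c)\in\ZZ^2\mid c\equiv\kappa b\bmod\ell\},
\qquad (b,c)\cdot(b',c'):=bc'+b'c.
\end{equation}
If \(c_0\) is an integer lifting \(\kappa\), the basis \((0,\ell),(1,c_0)\) has Gram
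matrix \(\left(\begin{smallmatrix}0&\ell\\ \ell&2c_0\end{smallmatrix}\right)\). Complex
K3 surfaces with these Picard lattices were studied by van Geemen \cite{vG}. The lattice
\(N_{3,-1}\) is spanned by the hyperplane class and a line on a quartic, and it is one of
the lattices used in \cite{vL}.

We call a pair of primes \((p,\ell)\), with \(\ell\) odd, \emph{admissible} if
\begin{equation}\label{eq:adm}
8p\ge(\ell+6)^2,\qquad\text{or}\qquad \ell=3\ \text{and}\ p\in\{5,7\}.
\end{equation}
Thus \((p,3)\) is admissible for every \(p\ge5\), and \((p,5)\) for every \(p\ge17\). In
an admissible pair we have \(p>\ell\). The main results follow from three statements.

\subsubsection{Surfaces with prescribed Frobenius and Picard lattice}

We write down a Weil polynomial of degree \(20\) depending on \(p\) and \(\ell\). It
defines a CM field that is unramified over its real subfield at all finite primes. Class
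field theory then gives a K3 lattice with a Frobenius endomorphism, to which we apply
Taelman's theorem. For \(p=5,7\) we need a further step, a Shafarevich--Tate twist.

\begin{theorem}\label{thm:exist}
Let \((p,\ell)\) be admissible and let \(\kappa\in\FF_\ell\setminus\{1\}\). There is an
ordinary K3 surface \(X\) over \(\FF_p\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\Pic(X)=\Pic(\Xbar)\simeq N_{\ell,\kappa}\).
\item The characteristic polynomial of Frobenius on \(H^2(\Xbar,\QQ_\ell(1))\) is the
product of \((x-1)^2\) and a polynomial that is irreducible over \(\QQ\) and has a root in
\(\QQ_\ell\).
\end{enumerate}
\end{theorem}

\subsubsection{Excluding automorphisms}

An automorphism of such a surface acts on the transcendental lattice as a root of unity
in the CM field. If it has prime order and acts trivially on the Picard lattice, the
discriminant group forces this order to be \(\ell\). But the CM field embeds in
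\(\QQ_\ell\), which has no root of unity of order \(\ell\). This leads to the next
statement.

\begin{theorem}\label{thm:aut}
Let \(\ell\ne p\) be an odd prime and let \(\kappa\in\FF_\ell\setminus\{1\}\). Every
ordinary K3 surface \(X\) over \(\FF_p\) with properties \textup{(a)} and \textup{(b)}
satisfies \(\Aut(\Xbar)=\{1\}\).
\end{theorem}

\subsubsection{Degrees that force an involution}

Over a fixed finite field only finitely many Picard lattices occur. For suitable primes
\(d\), each of these lattices that represents \(2d\) also represents \(2\), and a class of
square \(2\) gives an involution.

\begin{theorem}\label{thm:inv}
Let \(q\) be an odd prime power. There is a set of primes \(d\) of positive density with
the following property: if \(X\) is a K3 surface over \(\FF_q\) and \(\Pic(\Xbar)\)
contains a class of square \(2d\), then \(\Xbar\) has an automorphism of order \(2\).
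\end{theorem}

\section{Weil polynomials and lattices}\label{sec:lat}

Here we construct the linear algebra needed for Theorem~\ref{thm:exist}. We fix an
admissible pair \((p,\ell)\) and an element \(\kappa\in\FF_\ell\). We first define a
polynomial, then study its number field, and finally build the lattices.

\subsection{The polynomial}

Let \(s_m,h\in\ZZ[t]\) be the monic polynomials determined by
\[
s_m(2\cos\theta)=\frac{\sin m\theta}{\sin\theta},
\qquad
h(2\cos\theta)=2\cos9\theta .
\]
We need only
\begin{gather*}
s_2=t,\qquad s_7=t^6-5t^4+6t^2-1,\qquad s_9=t^8-7t^6+15t^4-10t^2+1,\\
h=t^9-9t^7+27t^5-30t^3+9t.
\end{gather*}
Put \(w:=(\ell^2-1)/8\). Let \(j\) be the integer with \(|j|\le(\ell-1)/2\) and
\begin{equation}\label{eq:j}
36(p+1)+290w+8j\equiv-1\pmod\ell .
\end{equation}
For \(\ell=3\) we have \(w=1\) and \(j=0\). In all cases
\begin{equation}\label{eq:room}
p\ge w+2|j|+4.
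\end{equation}
Indeed, for \(\ell=3\) this says \(p\ge5\), and in general the right-hand side is at most
\((\ell^2+8\ell+23)/8\le(\ell+6)^2/8\). Define
\begin{equation}\label{eq:R}
R(t):=(t^2-4)\bigl((p-w)s_9+s_7+s_2+2j\bigr)+w(t+2)h+1 .
\end{equation}

\begin{lemma}\label{lem:R}
The polynomial \(R\) has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(R=pt^{10}+2wt^9+\cdots\), and \(p\nmid2w\).
\item \(R(-2)=1\), \(R(2)=\ell^2\) and \(R'(2)\equiv-1\pmod\ell\).
\item \(R\) is irreducible over \(\QQ\).
\item All roots of \(R\) lie in the real interval \((-2,2)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The two leading coefficients are read off from \eqref{eq:R}, and \(0<w<p\) by
\eqref{eq:room}. This gives (1).

We have \(s_m(2)=m\), \(h(2)=2\) and \(h'(2)=81\). Hence \(R(-2)=1\),
\(R(2)=8w+1=\ell^2\), and
\[
R'(2)=4\bigl(9(p-w)+9+2j\bigr)+326w=36(p+1)+290w+8j.
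\]
So (2) follows from \eqref{eq:j}.

Modulo \(2\) we have \(h\equiv ts_9\). As \(p\) is odd,
\[
R\equiv t^2(s_9+s_7+s_2)+1\equiv t^{10}+t^3+1\pmod2.
\]
This trinomial is irreducible over \(\FF_2\), which proves (3).

For (4), put \(\theta_i:=(2i-1)\pi/18\) and \(t_i:=2\cos\theta_i\) for \(1\le i\le9\).
Then \(h(t_i)=0\) and \(\sin9\theta_i=(-1)^{i-1}\), so
\[
R(t_i)=1-4\sin\theta_i\,
\bigl((-1)^{i-1}(p-w)+\sin7\theta_i+\sin2\theta_i+2j\sin\theta_i\bigr).
\]
By \eqref{eq:room} and the inequality \(\sin(\pi/18)>1/6\),
\[
(-1)^iR(t_i)\ge4\sin\theta_i\,(p-w-2-2|j|)-1\ge8\sin(\pi/18)-1>0.
\]
Since \(R(\pm2)>0\), the signs of \(R\) alternate at the eleven points
\(2>t_1>\cdots>t_9>-2\). This accounts for all ten roots.
\end{proof}

Set
\begin{equation}\label{eq:P}
P(x):=x^{10}R(x+x^{-1})=px^{20}+2wx^{19}+\cdots+2wx+p\in\ZZ[x].
\end{equation}

\subsection{The CM field}

Let \(K:=\QQ(\tau)\), where \(R(\tau)=0\), and let \(E:=K(\gamma)\), where
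\(\gamma^2-\tau\gamma+1=0\). By Lemma~\ref{lem:R}, the field \(K\) is totally real of
degree \(10\) and \(\tau^2-4\) is totally negative. Thus \(E=\QQ(\gamma)\) is a CM field
of degree \(20\), complex conjugation sends \(\gamma\) to \(\bar\gamma=\gamma^{-1}\), and
\(P/p\) is the minimal polynomial of \(\gamma\).

\begin{lemma}\label{lem:E}
The field \(E\) has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a prime \(\fp\ne\bar\fp\) of \(E\) with \(E_\fp=\QQ_p\) and
\(\gamma\cO_E=\bar\fp\fp^{-1}\). In particular, \(p\gamma\in\cO_E\).
\item There is a prime \(\fl\ne\bar\fl\) of \(E\) with \(E_\fl=\QQ_\ell\) such that
\(\gamma\equiv1\) modulo \(\fl\) and modulo \(\bar\fl\).
\item The extension \(E/K\) is unramified at every finite prime.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:P}, \(\gamma\) is a unit away from \(p\). Since \(p\nmid2w\), the \(p\)-adic
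Newton polygon of \(P\) has vertices \((0,1),(1,0),(19,0),(20,1)\). So \(P\) has one root
of valuation \(-1\) and one of valuation \(1\), both in \(\QQ_p\), and its other roots are
units. Together with \(\bar\gamma=\gamma^{-1}\), this gives (1).

By Lemma~\ref{lem:R}(2), \(2\) is a simple root of \(R\) modulo \(\ell\). Hensel's lemma
gives \(R=(t-\tau_0)R_1\) in \(\ZZ_\ell[t]\), with \(\tau_0\equiv2\) and
\(R_1(2)\equiv-1\) modulo \(\ell\). Hence there is exactly one prime \(\fl_0\) of \(K\)
above \(\ell\) at which \(\tau\equiv2\), and its completion is \(\QQ_\ell\). From
\(R(2)=\ell^2\) we get
\[
\tau_0^2-4=\ell^2\cdot\frac{\tau_0+2}{-R_1(2)} .
\]
The fraction is congruent to \(4\) modulo \(\ell\), so \(\tau_0^2-4\) is a square in
\(\QQ_\ell\). Therefore \(\fl_0\) splits in \(E\), say as \(\fl\bar\fl\). The identity
\((\gamma-1)^2=\gamma(\tau-2)\) gives the congruences in (2).

Now let \(\fq\) be any finite prime of \(K\). If \(\tau\) is not integral at \(\fq\), the
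Newton polygon of \(x^2-\tau x+1\) has two different slopes, so \(\fq\) splits. If
\(\tau\) is integral and the discriminant \(\tau^2-4\) is a unit at \(\fq\), then \(\fq\)
is unramified. In the remaining case \(\tau\equiv\pm2\pmod\fq\), so \(\fq\) divides
\(R(\pm2)\). As \(R(-2)=1\) and \(R(2)=\ell^2\), this forces \(\fq=\fl_0\), which splits.
\end{proof}

\subsection{The lattices}

The next lemma is an instance of the construction of unimodular lattices from trace forms
on ideals; see Bayer-Fluckiger \cite{Ba} and Gross--McMullen \cite{GM}.

\begin{lemma}\label{lem:T}
There are a fractional ideal \(T\) of \(E\) and an element \(\lambda\in K^\times\) such
that the form
\[
x\cdot y:=\Tr_{E/\QQ}(\lambda x\bar y)
\]
makes \(T\) an even unimodular lattice of signature \((2,18)\).
\end{lemma}

\begin{proof}
Let \(\fd\) be the different of \(K\). By Lemma~\ref{lem:E}(3), the different of \(E\) is
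\(\fd\cO_E\), and the quadratic character \(\chi\) of \(E/K\) is defined on all fractional
ideals of \(K\). All real places of \(K\) become complex in \(E\). By Artin reciprocity,
\(\chi(\mu\cO_K)\) is the sign of \(\Nm_{K/\QQ}(\mu)\) for \(\mu\in K^\times\), and the
kernel of \(\chi\) consists of the ideals \(\mu\Nm_{E/K}(\fa)\) with \(\mu\) totally
positive.

By the first of these facts, there are \(r\in\{1,2\}\) and \(\lambda_0\in K^\times\),
positive at exactly \(r\) real places, with \(\chi(\lambda_0\fd)=1\). By the second,
\((\lambda_0\fd)^{-1}=\mu\Nm_{E/K}(T)\) for a totally positive \(\mu\) and a fractional
ideal \(T\) of \(E\). Put \(\lambda:=\lambda_0\mu\). Then \(\lambda\fd T\overline T=\cO_E\),
so the dual lattice \((\lambda\fd\overline T)^{-1}\) equals \(T\).

For \(x\in T\) we have \(\lambda x\bar x\in\fd^{-1}\), and so
\(x\cdot x=2\Tr_{K/\QQ}(\lambda x\bar x)\) is even. Each real place of \(K\) contributes a
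definite plane with the sign of \(\lambda\), so the signature is \((2r,20-2r)\). For an
even unimodular lattice the difference of these two numbers is divisible by \(8\). Hence
\(r=1\).
\end{proof}

Multiplication by \(\gamma\) is an isometry of \(T\otimes\QQ=E\). It preserves
\(T\otimes\ZZ_r\) for every prime \(r\ne p\).

\begin{lemma}\label{lem:v}
There is a vector \(v\in T\setminus\ell T\) such that
\[
\gamma v-v\in\ell\,(T\otimes\ZZ_\ell),
\qquad
v\cdot v\equiv2\kappa\pmod\ell .
\]
\end{lemma}

\begin{proof}
The module \(T\otimes\ZZ_\ell\) is the direct sum of the completions of \(T\) at the primes
of \(E\) above \(\ell\). Two summands are orthogonal unless the corresponding primes are
complex conjugate. Hence \(T_\fl\) and \(T_{\bar\fl}\) are isotropic of rank one, and their
sum is unimodular. Choose generators \(x,y\) of these two summands with \(x\cdot y=1\). By
Lemma~\ref{lem:E}(2), \(\gamma\) fixes both modulo \(\ell\). Any \(v\in T\) congruent to
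\(x+\kappa y\) modulo \(\ell\) has the required properties.
\end{proof}

Fix such a vector \(v\). Let \(U=\ZZ e\oplus\ZZ f\) be the hyperbolic plane, with
\(e^2=f^2=0\) and \(e\cdot f=1\), and put \(L:=U\oplus T\). Extend \(\gamma\) to an
isometry of \(L\otimes\QQ\) that is the identity on \(U\), and put \(F:=p\gamma\). By
Lemma~\ref{lem:E}(1), \(FL\subset L\).

For \(u\in T\otimes\QQ\), the Eichler transvection \(\psi_u\) is the isometry of
\(L\otimes\QQ\) given by
\[
\psi_u(e)=e,\qquad
\psi_u(f)=f+u-\tfrac12(u\cdot u)e,\qquad
\psi_u(x)=x-(x\cdot u)e\quad(x\in T\otimes\QQ).
\]
These isometries satisfy \(\psi_u\psi_{u'}=\psi_{u+u'}\) and
\(\gamma\psi_u\gamma^{-1}=\psi_{\gamma u}\). Since \(T\) is even, \(\psi_u\) preserves
\(L\otimes\ZZ_r\) whenever \(u\in T\otimes\ZZ_r\). Define
\[
L_v:=\psi_{v/\ell}(L),
\qquad
T_v:=\{x\in T\mid x\cdot v\equiv0\bmod\ell\}.
\]

\begin{proposition}\label{prop:Lv}
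The lattice \(L_v\) is even and unimodular of signature \((3,19)\). It satisfies
\(FL_v\subset L_v\) and \(L_v\otimes\ZZ_p=L\otimes\ZZ_p\). Moreover,
\[
L_v\cap(U\otimes\QQ)\simeq N_{\ell,\kappa},
\qquad
L_v\cap(T\otimes\QQ)=T_v.
\]
\end{proposition}

\begin{proof}
The first assertion holds because \(L_v\) is isometric to \(L\). For every prime
\(r\ne\ell\) we have \(L_v\otimes\ZZ_r=L\otimes\ZZ_r\), and this lattice is \(F\)-stable.
At \(\ell\), Lemma~\ref{lem:v} gives
\[
\gamma(L_v\otimes\ZZ_\ell)
=\psi_{\gamma v/\ell}(L\otimes\ZZ_\ell)
=\psi_{v/\ell}\,\psi_{(\gamma v-v)/\ell}(L\otimes\ZZ_\ell)
=L_v\otimes\ZZ_\ell .
\]
Thus \(FL_v\subset L_v\).

Let \(z=\psi_{v/\ell}(ae+bf+x)\), with \(a,b\in\ZZ\) and \(x\in T\). The component of
\(z\) in \(T\otimes\QQ\) is \(x+bv/\ell\). As \(v\notin\ell T\), it vanishes exactly when
\(\ell\mid b\) and \(x=-(b/\ell)v\). So \(L_v\cap(U\otimes\QQ)\) is isometric to the span
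of \(e\) and \(\ell f-v\). The Gram matrix of these two vectors is
\(\left(\begin{smallmatrix}0&\ell\\ \ell&v\cdot v\end{smallmatrix}\right)\), which
identifies their span with \(N_{\ell,\kappa}\). Finally, \(z\) lies in \(T\otimes\QQ\)
exactly when \(b=0\) and \(a=(x\cdot v)/\ell\), and then \(z=x\).
\end{proof}

\section{Construction of the surfaces}\label{sec:exist}

In this section we realize the lattices of Section~\ref{sec:lat} geometrically and prove
Theorem~\ref{thm:exist}. We keep the notation introduced there. The two alternatives in
\eqref{eq:adm} are treated in Sections~\ref{sec:large} and~\ref{sec:small}.

\subsection{Ordinary K3 surfaces}

Let \(q\) be a power of \(p\), and fix an embedding \(\iota\colon W(\FF_q)\to\CC\) of the
ring of Witt vectors. A K3 surface \(X\) over \(\FF_q\) is ordinary if and only if
\(|X(\FF_q)|\not\equiv1\pmod p\). Such a surface has a canonical lift \(\cX\), projective
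over \(W(\FF_q)\), to which all its line bundles extend. We recall the following
construction from \cite{Ta20}.

The lattice \(M:=H^2(\cX_\CC,\ZZ)\) has an endomorphism \(F\) that induces the geometric
Frobenius on \(M\otimes\ZZ_r=H^2(\Xbar,\ZZ_r)\) for all primes \(r\neq p\). Both
\(\Pic(\Xbar)\) and \(\Pic(\cX_\CC)\) are identified with
\[
\NS(M,F):=\{x\in M\mid F^ax=q^ax\text{ for some }a\ge1\}.
\]
A \emph{chamber} is a connected component of the set of vectors in
\(\NS(M,F)\otimes\RR\) that have positive square and are orthogonal to no
\(\delta\in\NS(M,F)\) with \(\delta^2=-2\). If \(\cC\) is the ample cone of \(\Xbar\), then
the triple \((M,F,\cC)\) satisfies the following conditions.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item \(M\) is even and unimodular of signature \((3,19)\), and \(q^{-1}F\) is a semisimple
isometry of \(M\otimes\QQ\) whose complex eigenvalues have absolute value \(1\).
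\item \(M\otimes\ZZ_p=M^0\oplus M^1\oplus M^2\), where the summands have ranks \(1,20,1\)
and \(FM^s=q^sM^s\).
\item \(\NS(M,F)\) is hyperbolic, and \((M^0\oplus M^2)\otimes_{\ZZ_p,\iota}\CC\) is the
complexification of a positive definite plane in \(M\otimes\RR\).
\item \(\cC\) is a chamber, and \(F\cC=\cC\).
\end{enumerate}

\begin{theorem}[Nygaard, Yu, Taelman]\label{thm:tael}
The functor \(X\mapsto(M,F,\cC)\), from the groupoid of ordinary K3 surfaces over
\(\FF_q\) to the groupoid of triples satisfying \textup{(T1)--(T4)}, is fully faithful. A
triple lies in its essential image in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\cC\) contains a vector of \(M\) of square less than \(p-4\);
\item \(p\ge5\) and \(\NS(M,F)\) contains the hyperbolic plane \(U\).
\end{enumerate}
\end{theorem}

This is \cite[Theorem~B]{Ta20} together with the unconditional variants listed after it.
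In cases (i) and (ii), no conjecture on semistable reduction is needed. The signature
condition (T3) is left implicit in \cite{Ta20}; compare \cite[\S2]{BT}. We verify it along
with the others.

\begin{lemma}\label{lem:triple}
Let \(q=p\), let \(M\) be \(L\) or \(L_v\), and let \(F=p\gamma\). Then
\(\NS(M,F)=M\cap(U\otimes\QQ)\). For a suitable \(\iota\) and any chamber \(\cC\), the
triple \((M,F,\cC)\) satisfies \textup{(T1)--(T4)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E}(1), the element \(\gamma\in E\) is not a root of unity. This gives the
formula for \(\NS(M,F)\). That lattice is hyperbolic and \(F\) acts on it as \(p\), so (T4)
holds. Condition (T1) follows from Lemma~\ref{lem:T}, Proposition~\ref{prop:Lv} and
\(\gamma\bar\gamma=1\).

We have \(M\otimes\ZZ_p=L\otimes\ZZ_p\). Put \(M^0:=T_\fp\) and \(M^2:=T_{\bar\fp}\). Let
\(M^1\) be the sum of \(U\otimes\ZZ_p\) and the completions of \(T\) at the other primes
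above \(p\). Then (T2) follows from Lemma~\ref{lem:E}(1).

Finally, let \(\sigma\colon E\to\CC\) be an embedding with \(\sigma(\lambda)>0\). Extend it
to an embedding of the abstract field \(E_\fp=\QQ_p\) into \(\CC\), and let \(\iota\) be the
restriction to \(\ZZ_p\). Then \(M^0\otimes_\iota\CC\) and \(M^2\otimes_\iota\CC\) are the
eigenlines of \(\gamma\) with eigenvalues \(\sigma(\gamma)\) and \(\sigma(\gamma)^{-1}\).
They span the complexification of the plane in \(T\otimes\RR\) belonging to the real place
\(\sigma|_K\), which is positive definite. This proves (T3).
\end{proof}

\subsection{The case \texorpdfstring{$8p\ge(\ell+6)^2$}{8p >= (l+6)(l+6)}}\label{sec:large}

The vectors of square \(-2\) in \(N_{\ell,\kappa}\) are \(\pm(1,-1)\) if \(\kappa=-1\), and
there are none otherwise. The reflection in \((1,-1)\) exchanges the two coordinates. Hence
every chamber of \(N_{\ell,\kappa}\) is carried by an isometry of the lattice to
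\begin{equation}\label{eq:chamber}
\cC_\kappa:=
\begin{cases}
\{(b,c)\in\RR^2\mid b>0,\ c>0\}&\text{if }\kappa\ne-1,\\
\{(b,c)\in\RR^2\mid 0<b<c\}&\text{if }\kappa=-1.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:large}
Assume \(8p\ge(\ell+6)^2\) and \(\kappa\ne1\). There is an ordinary K3 surface \(X\) over
\(\FF_p\) with \(\Pic(X)=\Pic(\Xbar)\simeq N_{\ell,\kappa}\) such that Frobenius has
characteristic polynomial \((x-1)^2P(x)/p\) on \(H^2(\Xbar,\QQ_\ell(1))\).
\end{proposition}

\begin{proof}
Identify \(\NS(L_v,F)\) with \(N_{\ell,\kappa}\) by Proposition~\ref{prop:Lv}, and consider
the triple \((L_v,F,\cC_\kappa)\). Since \(\kappa\ne1\), it has a lift \(c_0\) with
\(2\le c_0\le\ell\). The vector \((1,c_0)\) lies in \(\cC_\kappa\) and has square at most
\(2\ell\). Moreover,
\[
p-4-2\ell\ge\frac{(\ell+6)^2}{8}-4-2\ell=\frac{(\ell-2)^2}{8}>0.
\]
By Lemma~\ref{lem:triple} and Theorem~\ref{thm:tael}(i), the triple comes from an ordinary
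K3 surface \(X\) over \(\FF_p\). Frobenius acts on \(H^2(\Xbar,\QQ_\ell(1))\) as \(\gamma\).
It therefore has the stated characteristic polynomial and acts trivially on \(\Pic(\Xbar)\).
As \(\Br(\FF_p)=0\), it follows that \(\Pic(X)=\Pic(\Xbar)\).
\end{proof}

\subsection{The primes \texorpdfstring{$5$ and $7$}{5 and 7}}\label{sec:small}

For these primes Theorem~\ref{thm:tael} does not apply to \(L_v\). We apply it to \(L\)
instead and twist the resulting elliptic surface.

We use the following standard facts about a complex projective K3 surface \(Z\) with an
elliptic fibration that has a section and integral fibers; see \cite[Chapter~11,
\S\S4--5]{Huy} and \cite{Cal}. Let \(A\) be the smooth locus of the fibration, and let
\(T(Z)\) be the transcendental lattice. The Leray spectral sequence identifies
\(\Br(Z)=\Hom(T(Z),\QQ/\ZZ)\) with the \'etale cohomology group \(H^1(\PP^1,A)\). The twist
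\(Z^\alpha\) of \(Z\) by an element \(\alpha\) of this group is a projective K3 surface, and
there is a Hodge isometry
\begin{equation}\label{eq:twist}
T(Z^\alpha)\simeq\ker\bigl(\alpha\colon T(Z)\to\QQ/\ZZ\bigr).
\end{equation}

\begin{proposition}\label{prop:small}
The conclusion of Proposition~\ref{prop:large} also holds for \(\ell=3\) and
\(p\in\{5,7\}\).
\end{proposition}

\begin{proof}
\emph{Step 1: An elliptic surface.}
By Lemma~\ref{lem:triple} and Theorem~\ref{thm:tael}(ii), the pair \((L,F)\), with any
chamber, comes from an ordinary K3 surface \(Y\) over \(\FF_p\). Let \(\cY\) be its canonical
lift. Then
\[
\Pic(\cY)=\Pic(\Ybar)=\Pic(\cY_\CC)=U,
\qquad
T(\cY_\CC)=T.
\]
The primitive nef isotropic class in \(U\) defines an elliptic fibration on \(Y\), and the
unique \((-2)\)-curve is a section. Both line bundles extend to \(\cY\) and have vanishing
\(H^1\) on \(Y\), so their sections lift. We obtain a flat morphism
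\(\pi\colon\cY\to B:=\PP^1_{\ZZ_p}\) with a section. Its geometric fibers are integral,
because there is a section and the Picard number is \(2\). Thus \(\pi\) is a Weierstrass
fibration. Its smooth locus \(A\) is a commutative group scheme over \(B\) with connected
fibers. It acts on \(\cY\) by translations, and \(R^1\pi_*\mu_3=A[3]\).

\smallskip
\noindent\emph{Step 2: The twist.}
By Lemma~\ref{lem:v}, the vector \(v\) defines a Frobenius-invariant class in
\(H^2(\Ybar,\mu_3)\simeq L/3L\). As \(\FF_p\) has cohomological dimension \(1\), this class
comes from \(H^2(Y,\mu_3)\), which equals \(H^2(\cY,\mu_3)\) by proper base change. It
vanishes on every geometric fiber of \(\pi\), since \(v\) is orthogonal to \(U\). The Leray
spectral sequence therefore assigns to it a class \(\beta\in H^1(B,A[3])\).

Let \(\cX\to B\) be the twist of \(\cY\) by \(\beta\). It exists as a projective scheme,
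because the closure of \(A[3]\) in the regular scheme \(\cY\) is an \(A[3]\)-invariant
\(\pi\)-ample divisor. It is isomorphic to \(\cY\) \'etale locally on \(B\), and hence smooth
over \(\ZZ_p\). Its complex fiber is the twist of \(\cY_\CC\) by the Brauer class
\(x\mapsto(x\cdot v)/3\), up to sign. By \eqref{eq:twist}, \(\cX_\CC\) is a K3 surface with
transcendental lattice \(T_v\). The special fiber \(X\) of \(\cX\) is a smooth specialization
of a K3 surface, so it is a K3 surface over \(\FF_p\).

\smallskip
\noindent\emph{Step 3: Frobenius.}
For a point \(t\in\PP^1(\FF_{p^a})\), the fiber \(X_t\) is the twist of \(Y_t\) by a torsor
under the connected group \(A_t\). This torsor is trivial by Lang's theorem, so
\(X_t\simeq Y_t\). Hence \(X\) and \(Y\) have the same zeta function. It follows that \(X\) is
ordinary and has the stated characteristic polynomial. Only two roots of this polynomial,
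counted with multiplicity, are roots of unity. So \(\Pic(\Xbar)\) has rank at most \(2\).

\smallskip
\noindent\emph{Step 4: The Picard lattice.}
By Step~2 and Proposition~\ref{prop:Lv}, each of \(\Pic(\cX_\CC)\) and \(N_{3,\kappa}\) is
the orthogonal complement of a primitive copy of \(T_v\) in the K3 lattice. They have the same
signature and discriminant form, so they lie in the same genus \cite[Corollary~1.9.4]{Nik}.
An even lattice of rank \(2\) and determinant \(-9\) has a primitive isotropic vector, and is
therefore isometric to some \(N_{3,\kappa'}\). The set of values of \(x^2/2\) modulo \(3\) on
\(N_{3,\kappa'}\) is \(\{0,\kappa'\}\), and this set depends only on the genus. Thus
\(\Pic(\cX_\CC)\simeq N_{3,\kappa}\).

Specialization embeds this lattice isometrically in \(\Pic(\Xbar)\). By Step~3 the index is
finite, so it is \(1\) or \(3\). It is not \(3\), because \(\Pic(\cX_\CC)\otimes\ZZ_3\) is
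primitive in \(H^2(\cX_\CC,\ZZ_3(1))=H^2(\Xbar,\ZZ_3(1))\). Hence
\(\Pic(\Xbar)\simeq N_{3,\kappa}\). Frobenius fixes the fiber class, and an isometry of a
nondegenerate lattice of rank \(2\) that fixes a nonzero isotropic vector is the identity. So
\(\Pic(X)=\Pic(\Xbar)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Propositions~\ref{prop:large} and~\ref{prop:small} cover all admissible pairs. The polynomial
\(P\) is irreducible over \(\QQ\), and it has a root in \(\QQ_\ell\) by Lemma~\ref{lem:E}(2).
\end{proof}

\section{Excluding automorphisms}\label{sec:aut}

We now prove Theorem~\ref{thm:aut}. Let \(X\) satisfy its hypotheses, let \(\gamma\) be a
root of the irreducible factor in (b), and put \(E:=\QQ(\gamma)\). This field has degree
\(20\) and embeds in \(\QQ_\ell\). All complex conjugates of \(\gamma\) have absolute value
\(1\), so \(E\) is a CM field and \(\bar\gamma=\gamma^{-1}\).

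Let \(g\in\Aut(\Xbar)\), and choose \(q=p^a\) such that \(g\) is defined over \(\FF_q\). Let
\((M,F,\cC)\) be the triple of \(X_{\FF_q}\). By Theorem~\ref{thm:tael}, \(g\) is determined
by the induced isometry of \(M\), which commutes with \(F\) and preserves \(\cC\). We denote
this isometry by \(g\) as well. Put
\[
N:=\NS(M,F)\simeq N_{\ell,\kappa},
\qquad
W:=N^\perp\subset M.
\]
Since \(M\) is unimodular, there is a \(g\)-equivariant isomorphism of discriminant groups
\begin{equation}\label{eq:glue}
N^\vee/N\simeq W^\vee/W,
\end{equation}
and these groups have order \(\ell^2\).

\subsection{The transcendental lattice}

\begin{lemma}\label{lem:zeta}
The space \(W\otimes\QQ\) is one-dimensional over \(E\), and \(g\) acts on it as a root of
unity \(\zeta\in E\).
\end{lemma}

\begin{proof}
The eigenvalues of \(q^{-1}F\) on \(W\otimes\overline{\QQ}_p\) are the images of \(\gamma^a\)
under the twenty embeddings \(E\to\overline{\QQ}_p\). Each eigenvalue occurs with multiplicity
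\([E:\QQ(\gamma^a)]\). By (T2), exactly one of the twenty has negative valuation. Thus
\(\QQ(\gamma^a)=E\). Letting \(\gamma^a\) act as \(q^{-1}F\) makes \(W\otimes\QQ\) a
one-dimensional vector space over \(E\).

As \(g\) commutes with \(F\), it acts as some \(\zeta\in E\). This element is an algebraic
integer because it preserves \(W\). The adjoint of the isometry \(\gamma^a\) is
\(\gamma^{-a}=\bar\gamma^a\), so the adjoint of \(\zeta\) is \(\bar\zeta\). Hence
\(\zeta\bar\zeta=1\), and \(\zeta\) is a root of unity by Kronecker's theorem.
\end{proof}

\begin{lemma}\label{lem:faithful}
If \(g\) acts trivially on \(N\), then \(g=1\).
\end{lemma}

\begin{proof}
It is enough to show that \(\zeta=1\). Otherwise, after replacing \(g\) by a power, we may
assume that \(\zeta\) has prime order \(r\). Then \(1+g+\cdots+g^{r-1}\) is zero on
\(W^\vee\). By \eqref{eq:glue}, \(g\) acts trivially on \(W^\vee/W\), so \(r\) annihilates this
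group of order \(\ell^2\). Therefore \(r=\ell\). But \(E\) embeds in \(\QQ_\ell\), which
contains no primitive \(\ell\)-th root of unity since \(\ell\) is odd.
\end{proof}

\subsection{The Picard lattice}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Identify \(N\) with \(N_{\ell,\kappa}\) so that \(\cC=\cC_\kappa\). The isometry \(g\)
preserves the cone \(b,c>0\), so it permutes the primitive lattice vectors on the two boundary
rays. If it fixes both, then \(g=1\) by Lemma~\ref{lem:faithful}. Suppose that it exchanges
them.

\smallskip
\noindent\emph{Case 1: \(\kappa\ne0\).}
The two vectors are \((\ell,0)\) and \((0,\ell)\), so \(g(b,c)=(c,b)\). This map preserves
\(N_{\ell,\kappa}\) only if \(\kappa^2=1\). As \(\kappa\ne1\), we get \(\kappa=-1\). But then
\(g\) does not preserve the chamber \eqref{eq:chamber}, a contradiction.

\smallskip
\noindent\emph{Case 2: \(\kappa=0\).}
The two vectors are \((1,0)\) and \((0,\ell)\), and they form a basis of \(N\). We have
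\(N^\vee=\ell^{-1}N\), so \(g\) exchanges the two elements of a basis of
\(N^\vee/N\simeq\FF_\ell^2\). On the other hand, \(g^2=1\) by Lemma~\ref{lem:faithful}, so
\(\zeta=\pm1\). By \eqref{eq:glue}, \(g\) acts on \(N^\vee/N\) as a scalar, again a
contradiction.
\end{proof}

\section{Degrees that force an involution}\label{sec:inv}

The subject of this section is Theorem~\ref{thm:inv}. We fix an odd prime power \(q\). The
first lemma is well known; see \cite{LMS} for the stronger finiteness of the surfaces
themselves in characteristic at least \(5\).

\begin{lemma}\label{lem:finite}
As \(X\) ranges over the K3 surfaces over \(\FF_q\), the lattices \(\Pic(\Xbar)\) fall into
finitely many isometry classes. All of them have even rank.
\end{lemma}

\begin{proof}
The Tate conjecture holds for K3 surfaces in odd characteristic \cite{MP}. The eigenvalues of
Frobenius on \(H^2(\Xbar,\QQ_2(1))\) that are not roots of unity occur in inverse pairs, so the
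rank is even.

Choose \(a\ge1\) divisible by the order of every torsion element of \(\GL_{22}(\ZZ)\), and put
\(X':=X_{\FF_{q^a}}\). Then \(\Pic(X')=\Pic(\Xbar)\). The Artin--Tate formula, which follows
from the Tate conjecture \cite{Mi}, reads
\[
|\Br(X')|\cdot|\det\Pic(X')|=q^a\prod_{\alpha\ne1}(1-\alpha).
\]
Here \(\alpha\) runs with multiplicity over the eigenvalues of the Frobenius of \(X'\) on
\(H^2(\Xbar,\QQ_2(1))\). They have absolute value \(1\), so
\(|\det\Pic(\Xbar)|\le2^{22}q^a\). There are finitely many lattices of given rank and nonzero
determinant \cite[Chapter~9, Theorem~1.1]{Cas}.
\end{proof}

\begin{lemma}\label{lem:two}
Let \(\Sigma\) be a finite set of even hyperbolic lattices of even rank. There is a set of
primes \(d\) of positive density such that every \(\Lambda\in\Sigma\) that represents \(2d\)
also represents \(2\).
\end{lemma}

\begin{proof}
Put \(\Delta:=\prod_{\Lambda\in\Sigma}|\det\Lambda|\). Choose a finite Galois extension
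\(\Omega/\QQ\) containing the \(8\Delta\)-th roots of unity. For each \(\Lambda\in\Sigma\) of
rank \(2\) such that \(D:=-\det\Lambda\) is not a square, we require in addition that \(\Omega\)
contain the narrow ray class field of \(\QQ(\sqrt D)\) of modulus \(D\). Let \(d\nmid2\Delta\)
be a prime that splits completely in \(\Omega\). Such primes have positive density by
Chebotarev's theorem, and they satisfy \(d\equiv1\pmod{8\Delta}\). Suppose that
\(\Lambda\in\Sigma\) represents \(2d\).

\smallskip
\noindent\emph{Case 1: \(\Lambda\) has rank at least \(4\).}
For a prime \(r\mid2\Delta\), the number \(d\) is the square of a unit in \(\ZZ_r\), so
\(\Lambda\otimes\ZZ_r\) represents \(2\). For \(r\nmid2\Delta\), the lattice
\(\Lambda\otimes\ZZ_r\) is unimodular of rank at least \(2\) and represents every unit. An
indefinite lattice of rank at least \(4\) represents every nonzero integer that it represents
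over all \(\ZZ_r\) \cite[Chapter~9, Theorem~1.5]{Cas}. Thus \(\Lambda\) represents \(2\).

\smallskip
\noindent\emph{Case 2: \(\Lambda\) has rank \(2\).}
Half the norm on \(\Lambda\) is an integral binary quadratic form of discriminant
\(D=-\det\Lambda\) that represents \(d\). Any such form is equivalent to
\(dx^2+bxy+cy^2\) with \(b^2\equiv D\pmod{4d}\). Since \(d\) is an odd prime, this congruence
determines \(b\) modulo \(2d\) up to sign. So all forms of discriminant \(D\) that represent
\(d\) are \(\GL_2(\ZZ)\)-equivalent. It suffices to exhibit one of them that represents \(1\).

If \(D=m^2\), take \(x(x+my)\), which represents \(d\) because \(d\equiv1\pmod m\). Otherwise,
by the choice of \(\Omega\), a prime of \(\QQ(\sqrt D)\) above \(d\) has a totally positive
generator congruent to \(1\) modulo \(D\). This generator has norm \(d\) and lies in the
quadratic order of discriminant \(D\). The norm form of that order therefore represents both
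\(d\) and \(1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
By Lemmas~\ref{lem:finite} and~\ref{lem:two}, it is enough to construct an involution of
\(\Xbar\) from a class \(H\) with \(H^2=2\). After a change of sign and reflections in
\((-2)\)-curves, we may assume that \(H\) is nef. There are two possibilities; see \cite{SD} and
\cite[Chapter~2, \S3]{Huy}.

If \(|H|\) has no base points, it defines a morphism \(\Xbar\to\PP^2\) of degree \(2\). This
morphism is separable because \(q\) is odd, so it gives a birational involution. Otherwise
\(H=2\Gamma+\Gamma_0\), where \(|\Gamma|\) is a pencil of curves of arithmetic genus one and
\(\Gamma_0\) is a section. The generic fiber then has a Weierstrass equation \(y^2=f(x)\), and
\(y\mapsto-y\) is a birational involution. In both cases the involution is regular, since a K3
surface is the unique minimal model of its function field.
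\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to find polarizations on the surfaces of Theorem~\ref{thm:exist}.

\begin{proposition}\label{prop:pol}
Let \((p,\ell)\) be admissible. If \(d=bc\) for coprime positive integers \(b,c\) with
\(b\not\equiv c\pmod\ell\), then \(d\in\cD_p\).
\end{proposition}

\begin{proof}
If \(\ell\mid d\), order the factors so that \(\ell\nmid b\). Otherwise order them so that
\(b<c\). Put \(\kappa:=c/b\in\FF_\ell\); then \(\kappa\ne1\). By Theorems~\ref{thm:exist}
and~\ref{thm:aut}, there is a K3 surface \(X\) over \(\FF_p\) with \(\Aut(\Xbar)=\{1\}\) and
\(\Pic(X)=\Pic(\Xbar)\simeq N_{\ell,\kappa}\). Choose the isometry so that the ample cone is
\(\cC_\kappa\). The class \(H:=(b,c)\) is then primitive and ample, and \(H^2=2d\ge4\).

We use Saint-Donat's criterion, valid in characteristic different from \(2\) \cite{SD}: an ample
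class \(H\) with \(H^2\ge4\) is very ample unless it is twice a class of square \(2\), or there
is a class \(\Gamma\) with \(\Gamma^2=0\) and \(\Gamma\cdot H\in\{1,2\}\). The first exception is
excluded by primitivity. An isotropic vector of \(N_{\ell,\kappa}\) is a multiple of
\((0,\ell)\), of \((\ell,0)\) if \(\kappa\neq0\), or of \((1,0)\) if \(\kappa=0\). In each case
its product with every lattice vector is divisible by \(\ell\ge3\). This excludes the second
exception, so \(H\) is very ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In characteristics \(0\), \(2\) and \(3\), the statement is \cite[Theorem~1.5]{vL}. Let \(k\)
have characteristic \(p\ge5\). Proposition~\ref{prop:pol}, with \(\ell=3\) and
\((b,c)=(1,2)\), gives a smooth quartic \(X\subset\PP^3_{\FF_p}\) with no nontrivial
automorphism over \(\overline{\FF}_p\). The automorphism scheme of \(\Xbar\) is locally of
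finite type over \(\overline{\FF}_p\) and has a single closed point. It therefore has a single
point with values in any extension field. Thus \(X_k\) is the required surface.
\end{proof}

\begin{remark}
For these quartics, \eqref{eq:R} and \eqref{eq:P} give
\[
\begin{aligned}
P(x)={}&px^{20}+2x^{19}-(p-3)x^{18}-x^{16}+x^{13}-x^{11}+x^{10}\\
&-x^9+x^7-x^4-(p-3)x^2+2x+p.
\end{aligned}
\]
In particular, \(|X(\FF_p)|=p^2+2p-1\). The class \((1,-1)\) is represented by a line on \(X\).
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
A smooth plane cubic has nontrivial translations over the algebraic closure. The case
\((n,m)=(2,4)\) is Theorem~\ref{thm:main}. All other cases are due to Poonen \cite{Po3}; see also
\cite[Corollary~1.4]{vL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
For (1), apply Proposition~\ref{prop:pol} with \(\ell=3\) and \((b,c)=(1,d)\).

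For (2), take \(\ell=5\). Suppose that a prime \(r\equiv\pm2\pmod5\) divides \(d\) exactly once.
If \(d/r\not\equiv r\pmod5\), use the factorization \((r,d/r)\). Otherwise
\(d\equiv r^2\equiv-1\pmod5\), and we use \((1,d)\). In both cases \(d\in\cD_p\). The integers
with no such prime factor have upper density at most
\[
\prod_{r\equiv\pm2\bmod5}\Bigl(1-\frac1r+\frac1{r^2}\Bigr)=0.
\]

For (3), let \(\ell\) be the least odd prime not dividing \(d-1\). The product of the odd primes
below \(\ell\) is at most \(d-1\), so \(\ell=O(\log d)\) by Chebyshev's estimate. For a large
enough absolute constant \(C\), the pair \((p,\ell)\) is thus admissible whenever
\(p\ge C(\log d)^2\). Proposition~\ref{prop:pol} applies with \((b,c)=(1,d)\).

Finally, (4) follows from Theorem~\ref{thm:inv} with \(q=p\).
\end{proof}

\end{document}
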